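# Delocalisation on cubic planar graphs by lowering a mirror

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Lammers' theorem that height functions with an excited or parity potential on a periodic planar graph of maximum degree three have no shift-invariant Gibbs measure. We show that if the surface lies stochastically below its image in a horizontal mirror, then it still does so after the mirror is lowered by one half. Iterating gives a contradiction. The proof uses neither Sheffield's extremality theorem nor his non-coexistence theorem, and it makes no moment assumption.

## 1. The theorem

Let $G$ be a connected graph of maximum degree three with vertex set $\mathbb V$. Assume that it has a locally finite planar embedding invariant under a lattice, which we take to be $\mathbb Z^2$. A *potential* is an even function $V:\mathbb Z\to\mathbb R\cup\{\infty\}$ with $0<\sum_s e^{-V(s)}<\infty$.

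- $V$ is *excited* if it is convex and $V(1)\le V(0)+\log 2$.
- $V$ is a *parity potential* if it is infinite on the even integers and convex on the odd ones. In this case $G$ is assumed bipartite, with both parts invariant under the lattice.

A function $\phi:\mathbb V\to\mathbb Z$ is *admissible* if $V(\phi_x-\phi_y)<\infty$ on every edge $xy$. For finite $\Lambda\subset\mathbb V$, the kernel $\gamma_\Lambda(\cdot\mid\phi)$ resamples the heights in $\Lambda$ with weight $\prod e^{-V(\phi_x-\phi_y)}$, the product being over the edges that meet $\Lambda$. A *Gibbs measure* is a probability measure on admissible functions that is preserved by every $\gamma_\Lambda$.

**Theorem (Lammers [1]).** *If $V$ is an excited potential or a parity potential, there is no shift-invariant Gibbs measure.*

**Previous work.** Lammers' proof rests on two substantial theorems from Sheffield's monograph [2]. The first says that ergodic Gibbs measures are extremal. It comes from the theory of surface tension, the variational principle and cluster swapping. The second is the non-coexistence theorem for invariant, positively associated planar percolation, which has another proof in [3].

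Later papers use the same two inputs [4] or build on Lammers' theorem [5, 6]. Other methods treat particular families of potentials at high temperature [7, 8]. Glazman, Harel and Zelesko [9] found an elementary substitute for non-coexistence when a percolation is dominated by its complement, and applied it to the loop $O(n)$ model. I know of no earlier proof of the full theorem that avoids Sheffield's theory.

**What is new.** The proof below uses neither of Sheffield's theorems, and does not reprove them. It also needs no log-concavity of marginals, uniqueness of infinite clusters, exploration processes or auxiliary heights on edges. The new ingredients are an induction on the height of a mirror (§4) and a folding argument that starts the induction (§5).

Sections 3–5 and the first paragraph of §6 already prove the theorem for measures with integrable increments. This covers the finite-free-energy setting in which Sheffield's classification is stated. The rest of §6 shows that integrability is automatic.

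**Borrowed ideas.** The reflection coupling is the Swendsen–Wang–Wolff construction, as used for random surfaces in [10]. The edge colouring, the use of degree three and the surgery with a cone are from [1]. The division of a circle into arcs is from [9]. Folding is in the spirit of the infinite-cluster swaps in [2]. Everything we need from these sources is proved below.

## 2. Set-up and plan

Besides the ergodic theorem and Hoeffding's inequality, we use three textbook facts.

* **FKG–Holley** [11]. By convexity of $V$, the measure $\gamma_\Lambda(\cdot\mid\phi)$ is positively associated. It is stochastically increasing in the heights at the vertices adjacent to $\Lambda$. (For parity potentials, the parities are held fixed.)
* **Decompositions** [12, Chapters 7 and 14]. The ergodic components of an invariant Gibbs measure are Gibbs. Conditioning a Gibbs measure on the tail $\sigma$-field gives its *tail components*. Almost every tail component is tail trivial and is a local limit of measures $\gamma_\Lambda(\cdot\mid\phi)$, so it is positively associated. We never need tail components to be shift-invariant.
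* **The Burton–Keane count** [13]. In a shift-invariant random subgraph of $G$, almost surely no cluster can be split into three or more infinite pieces by deleting finitely many vertices.

Suppose, for a contradiction, that an invariant Gibbs measure exists. Then an ergodic one exists.

**Normalisation.** In the parity case, ergodicity fixes the parity of every height, and we divide all heights by two. In both cases $\phi_x$ then ranges over a set $\mathbb Z_x\in\{\mathbb Z,\mathbb Z+\frac12\}$ that depends periodically on $x$. In the excited case $\mathbb Z_x=\mathbb Z$. The potential is convex on its domain, which is $\mathbb Z$ in the excited case and $\mathbb Z+\frac12$ in the parity case.

Normalise $\min V=0$ and put $w=e^{-V}$. On its domain, $w(s)$ is non-increasing in $|s|$, and
$$w(s)\ge\tfrac12\qquad\text{whenever }|s|\le1. \tag{1}$$

For $a\in\frac12\mathbb Z$ and nonempty $K\subset\mathbb V$, define the *cone* $\psi^{a,K}$ by rounding $a-\frac12 d(x,K)$ down to $\mathbb Z_x$, where $d$ is graph distance. Its increments are at most $1$ in absolute value. By (1), it gives every edge weight at least $\frac12$.

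**Two definitions.** Let $\Lambda_n=\mathbb V\cap[-n,n)^2$. Let $\partial_n$ consist of both endpoints of every edge leaving $\Lambda_n$. Call a measure *tame* if
$$\tfrac1n\max_{x\in\partial_n}|\phi_x|\to0\quad\text{in probability.}$$

For $k\in\mathbb Z$, say that a measure $\mu$ *satisfies $D(k)$* if
$$\mu[1_T(\phi)f(\phi)]\le\mu[1_T(\phi)f(k-\phi)]$$
for every tail event $T$ and every bounded increasing local function $f$. Equivalently, under almost every tail component, $\phi$ is stochastically dominated by its image $k-\phi$ in the mirror at height $k/2$.

**Proposition A.** *A tame invariant Gibbs measure that satisfies $D(k)$ also satisfies $D(k-1)$.*

**Proposition B.** *If a tame invariant Gibbs measure exists, then there is one that satisfies $D(0)$.*

**Proposition C.** *Every ergodic Gibbs measure is tame.*

**Proof of the theorem.** The propositions give a probability measure $\mu$ satisfying $D(k)$ for all $k\le0$. For every vertex $x$ and real $a$,
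$$\mu(\phi_x\ge a)\le\mu(\phi_x\le k-a)\longrightarrow0\qquad(k\to-\infty).$$
This is absurd. ∎

## 3. Reflecting clusters

Let $\phi$ be sampled from a Gibbs measure. Attach to the edges independent uniform variables $U_{xy}\in(0,1)$, independent of $\phi$. Write $\mathbf P$ and $\mathbf E$ for the joint law and expectation.

Fix $k\in\mathbb Z$. Call the edge $xy$ *$k$-open* if
$$U_{xy}\,w(\phi_x-\phi_y)>w(\phi_x+\phi_y-k).$$
This forces $|\phi_x-\phi_y|<|\phi_x+\phi_y-k|$, so both endpoints lie strictly on the same side of $k/2$.

Let $\omega$ be the set of $k$-open edges. Isolated vertices count as clusters of $\omega$. To *reflect* a cluster is to replace $\phi$ by $k-\phi$ on it, keeping $\omega$ fixed. For finite $S\subset\mathbb V$, let $R_S$ reflect all finite clusters that meet $S$. Let $\phi^\flat$ be obtained from $\phi$ by reflecting all infinite clusters that lie above $k/2$.

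**Lemma.** *Reflecting any set of clusters preserves admissibility. Each $R_S$ preserves the law of $(\phi,\omega)$. The law of $\phi^\flat$ satisfies $D(k)$.*

*Proof.* Put $\alpha=w(\phi_x-\phi_y)$ and $\beta=w(\phi_x+\phi_y-k)$. In the joint law of $(\phi,\omega)$, the edge $xy$ has weight $(\alpha-\beta)^+$ if it is open and $\min(\alpha,\beta)$ if it is closed. Reflecting both endpoints fixes $\alpha$ and $\beta$. Reflecting one endpoint exchanges them. So reflecting clusters preserves every edge weight, and hence admissibility.

In particular, reflecting the clusters that meet $S$ and are contained in $\Lambda_n$ is a weight-preserving involution that changes nothing outside $\Lambda_n$. By the Gibbs property it preserves the law. It agrees with $R_S$ once $n$ is large enough, which proves the second claim.

Let $f$ be bounded and increasing and depend only on the heights in $S$. On $S$ we have $(R_S\phi)^\flat\le k-\phi^\flat$: equality holds on finite clusters, and on infinite clusters the left side is $\phi^\flat<k/2$. Since $R_S$ changes finitely many heights, for every tail event $T$ we get
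$$\mathbf E[1_T(\phi^\flat)f(\phi^\flat)]=\mathbf E[1_T(\phi^\flat)f((R_S\phi)^\flat)]\le\mathbf E[1_T(\phi^\flat)f(k-\phi^\flat)].\qquad∎$$

## 4. Lowering the mirror: proof of Proposition A

Colour the edge $xy$ *red* if $\phi_x+\phi_y+U_{xy}>k+\frac12$, and *blue* otherwise.

Every $(k-1)$-open edge above $(k-1)/2$ is red. Indeed, both its heights are at least $k/2$. If one is larger, the edge is red. If both equal $k/2$, then openness gives $U_{xy}>w(1)\ge\frac12$, and the edge is again red.

It therefore suffices to show that **almost surely there is no infinite red cluster**. For then $\phi^\flat=\phi$ for the mirror at $(k-1)/2$, and the Lemma gives $D(k-1)$.

Suppose that red percolates with positive probability. For a tail component $\nu$, let $\mathbf P_\nu$ be the law of $(\phi,U)$ when $\phi\sim\nu$. By Kolmogorov's zero–one law and the tail triviality of $\nu$, red percolates $\mathbf P_\nu$-almost surely for a set of $\nu$ of positive measure. Fix a typical such $\nu$.

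The red set is increasing in $(\phi,U)$, so it is positively associated under $\mathbf P_\nu$. The map $(\phi,U)\mapsto(k-\phi,1-U)$ exchanges the colours almost surely. So $D(k)$ implies that the red set is stochastically dominated by the blue set.

**Step 1: six alternating arms.** Choose a finite connected set $B\subset\mathbb V$ that meets an infinite red cluster with $\mathbf P_\nu$-probability at least $1-14^{-6}$. Let $\Gamma$ be a circle that passes through no vertex and encloses all edges meeting $B$. An *arm* is a self-avoiding path from $B$, viewed as a curve and stopped when it first hits $\Gamma$. Arms have finitely many possible endpoints on $\Gamma$.

For a set $I$ of such endpoints, let $q(I)=\mathbf P_\nu(\text{no red arm ends in }I)$. Then
$$q(I\cup J)\ge q(I)q(J),\qquad q(\{z\})\ge\tfrac12,\qquad q(\text{all endpoints})\le14^{-6}.$$
The first bound is positive association. The second holds because, by domination, the edge through $z$ is red with probability at most $\frac12$.

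Scan the endpoints in cyclic order and group them into blocks, closing the current block as soon as its $q$ is at most $\frac17$. By the first two bounds, every block has $q>\frac1{14}$, including a possibly unfinished last one. By the first and third bounds, there are more than six blocks.

Each of the first six blocks thus receives a red arm with probability at least $\frac67$. By domination, the same holds for blue arms. A union bound shows that, with probability at least $\frac17$, there are six arms with distinct endpoints whose colours alternate around $\Gamma$.

**Step 2: the red arms are separated.** Given such arms, no red curve in the disc that avoids $B$ can join two of the three red endpoints.

To see this, take such a curve, which we may assume is simple. Two of the blue endpoints separate its ends on $\Gamma$. They are joined by a simple curve made from their blue arms and edges within $B$. The two curves must meet, and they can meet only at a vertex outside $B$. That vertex has two red and two blue edges, which is impossible in degree three.

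Let $\mathcal Y_B$ be the event that the red graph with $B$ deleted has at least three infinite clusters, each joined to $B$ by a red edge. For a fixed configuration, every large enough circle $\Gamma$ about the origin encloses:

- all finite clusters of this graph that are adjacent to $B$;
- a connecting path in this graph for any two neighbours of $B$ that lie in the same cluster.

For such $\Gamma$, the three red arms, after their last visits to $B$, lie in distinct infinite clusters. Letting $\Gamma$ grow gives $\mathbf P_\nu(\mathcal Y_B)\ge\frac17$. There are countably many choices of $B$, so $\mathbf P(\mathcal Y_B)>0$ for some deterministic $B$.

**Step 3: joining them.** Let $\psi=\psi^{k/2+1,B}$. This cone decreases linearly away from $B$. By tameness, for some large $n$ it has positive probability that $\mathcal Y_B$ occurs and $\phi\ge\psi$ on $\partial_n$.

On this event, replace $\phi$ by $\max(\phi,\psi)$ in $\Lambda_n$, keeping $U$. The result is admissible, since each of its increments is bounded in absolute value by that of $\phi$ or that of $\psi$. Red edges stay red, all edges within $B$ become red, and nothing changes outside $\Lambda_n$. We obtain a red cluster that splits into at least three infinite pieces when $\Lambda_n$ is deleted.

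The kernel $\gamma_{\Lambda_n}$ gives positive mass to every admissible modification in $\Lambda_n$. So such a cluster exists with positive $\mathbf P$-probability, contradicting the Burton–Keane count. ∎

## 5. Folding: proof of Proposition B

Let $\mu$ be a tame invariant Gibbs measure, and apply §3 with $k=0$. The law of $\phi^\flat$ is invariant and satisfies $D(0)$. It is tame because $|\phi^\flat|=|\phi|$. It remains to show that it is Gibbs. The reason is that folding in $\Lambda_n$ costs only a factor $e^{o(n^2)}$, while a violation of the Gibbs property at positive density has probability at most $e^{-cn^2}$.

**Step 1: the cost of folding.** Let $\phi^n$ be obtained from $\phi$ by reflecting all positive clusters that meet $\partial_n$. Its restriction to $\Lambda_n$ is determined by $U$ and $\phi|_{\Lambda_n}$. We claim that, for events $\mathcal E_n$ depending only on the heights in $\Lambda_n$ and for any $c>0$,
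$$\mu(\mathcal E_n)=O(e^{-cn^2})\quad\Longrightarrow\quad\mathbf P(\phi^n\in\mathcal E_n)\to0. \tag{2}$$

Fix $\varepsilon\in(0,1)$ and take $n$ large. Put
$$m=\lfloor\varepsilon n\rfloor,\qquad A=\Lambda_{n+2m}\setminus\Lambda_n,\qquad \mathcal N=\{\phi\le0\text{ on }\partial_{n+m}\}.$$
Let $r=d(A^c,\partial_{n+m})$ and $\psi=\psi^{r/2,A^c}$. Then $\psi\in\mathcal N$, and $\psi\ge(r-1)/2$ outside $A$.

Let $\mathcal G$ be the event that $\phi\le\psi$ at every vertex of $A^c$ adjacent to $A$. These vertices lie in $\partial_n\cup\partial_{n+2m}$, and $r$ grows linearly in $n$. So $\mu(\mathcal G)\to1$ by tameness.

Put $W=\sum_s w(s)$. On $\mathcal G$, monotonicity in the boundary condition gives
$$\gamma_A(\mathcal N\mid\phi)\ge\gamma_A(\mathcal N\mid\psi)\ge\gamma_A(\{\psi\}\mid\psi)\ge(8W)^{-|A|}.$$
For the last bound, $\psi$ has weight at least $2^{-3|A|}$. The partition function is at most $W^{|A|}$, as one sees by keeping only the edges of a spanning forest of $A$ rooted in $A^c$.

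On $\mathcal N$, the positive clusters meeting $\partial_n$ are finite, so $\phi^n=R_S\phi$ for some $S\subset\partial_n$. Conditioning on $U$ and $\phi|_{A^c}$, and then using the Lemma, we get
$$\mathbf P(\phi^n\in\mathcal E_n,\ \mathcal G)\le(8W)^{|A|}\,\mathbf P(\phi^n\in\mathcal E_n,\ \mathcal N)\le(8W)^{|A|}\,2^{|\partial_n|}\,\mu(\mathcal E_n).$$
Since $|A|=O(\varepsilon n^2)$ and $|\partial_n|=O(n)$, taking $\varepsilon$ small proves (2).

**Step 2: the Gibbs property.** Fix a finite set $\Delta$ and a bounded local function $f$, and put $g=f-\gamma_\Delta f$. We must show that $\mathbf E g(\phi^\flat)=0$.

Let $\bar g_n$ be the average of the translates of $g$ by the vectors in $L\mathbb Z^2\cap[-n/2,n/2]^2$, where $L$ is a large fixed integer. Under $\mu$, condition on the heights outside the corresponding translates of $\Delta$. The terms of the average are then independent, bounded and centred. Hoeffding's inequality gives $\mu(|\bar g_n|>t)=O(e^{-c_tn^2})$ with $c_t>0$, for every $t>0$. By (2), $\bar g_n(\phi^n)\to0$ in probability, and hence in mean.

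The functions $\phi^n$ and $\phi^\flat$ differ at $x\in\Lambda_n$ only if the cluster of $x$ is finite and meets $\partial_n$. The vertices on which $\bar g_n$ depends are at distance of order $n$ from $\partial_n$. By invariance, the probability of a difference therefore tends to zero uniformly over these vertices. Hence
$$\mathbf E g(\phi^\flat)=\mathbf E\bar g_n(\phi^\flat)=\mathbf E\bar g_n(\phi^n)+o(1)\longrightarrow0.\qquad∎$$

## 6. Tameness: proof of Proposition C

**Integrable increments suffice.** Suppose $\mathbf E|\phi_x-\phi_y|<\infty$ on every edge. For a vertex $x$ and a coordinate vector $\theta$, the ergodic theorem shows that $\phi_{x+i\theta}/i$ converges almost surely. The limit is $0$, because all $\phi_{x+i\theta}$ have the same law. Hence $\frac1n\max_{0\le i\le3n}|\phi_{x+i\theta}|\to0$. The set $\partial_n$ is covered by a bounded number of translates of such segments, with $x$ in a fixed finite set. By invariance, the measure is tame.

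This settles the case where $V$ takes the value $\infty$ on its domain, since the increments are then bounded. From now on $V$ is finite, and we prove that every ergodic Gibbs measure $\mu$ has integrable increments. (For the related question about stationary harmonic functions, see [14].)

Extend $V$ to $\mathbb R$ by linear interpolation, so that $V(0)=0$. By convexity, we may fix $\delta\in(0,1]$ with $V(s)\ge2\delta|s|-1$ for all $s$.

For a directed edge $e=xy$, write $\nabla f(e)=f(y)-f(x)$, and put $\eta=\nabla\phi$. A *flow* is an antisymmetric function on directed edges with zero divergence at every vertex. For a stationary random function $Z$ on directed edges, let $\langle Z\rangle=\sum_e\mathbf EZ(e)$, with one $e$ from each $\mathbb Z^2$-orbit. Summation by parts gives
$$\langle J\,\nabla F\rangle=0 \tag{3}$$
whenever $(F,J)$ is stationary, $J$ is a flow, and every $F(x)J(xy)$ is integrable.

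We construct a flow $j$ that approximates $V'(\eta)$, and show that its mean flux across each level of $\phi$ is zero.

**Step 1: the flow.** *There is an ergodic triple $(\phi,j,X)$, with $\phi\sim\mu$, $j$ a flow, $X\ge0$ and $\langle X\rangle<\infty$, such that*
$$j_es\le\Phi_e(s)+X_e\quad\text{for all }s\in\mathbb R,\qquad\text{where }\ \Phi_e(s)=V(\eta_e+s)-V(\eta_e)+\delta|s|. \tag{4}$$

For real $f$ vanishing outside $\Lambda_n$, let $Q(f)=\sum_e\Phi_e(\nabla f(e))$, counting each edge that meets $\Lambda_n$ once. The function $Q$ is convex and coercive. Each $\Phi_e$ is affine between consecutive integers, so $Q(f)=\int_0^1Q(\lfloor f+t\rfloor)\,dt$. Thus $Q$ has an integer-valued minimiser $f^*$.

For each fixed integer-valued $f$, the Gibbs property gives $\mathbf Ee^{-Q(f)}=e^{-\delta\sum_e|\nabla f(e)|}$. Summing over $f$ with the spanning-forest bound of §5 gives $\mathbf Ee^{-Q(f^*)}\le e^{O(n^2)}$. By Jensen's inequality, $\mathbf E[-Q(f^*)]=O(n^2)$.

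By minimality, there are subgradients $j_e$ of $\Phi_e$ at $\nabla f^*(e)$ that have zero divergence in $\Lambda_n$. Then (4) holds with $X_e=j_e\nabla f^*(e)-\Phi_e(\nabla f^*(e))$. Taking $s=0$ shows that $X_e\ge0$, and summation by parts gives $\sum_eX_e=-Q(f^*)$.

Set $j=X=0$ on all other edges, and translate the triple by a uniform lattice vector in $[-n,n)^2$. Now $\mathbf EX_e$ is bounded in $n$, and (4) with $s=\pm1$ shows that $j_e$ is tight. Any subsequential limit in law is stationary and has all the required properties except perhaps ergodicity. Since $\mu$ is ergodic, almost every ergodic component of the limit has them all. This proves the claim.

Put $Y=X+1$. Taking $s=\pm1$ and $s=-\eta_e$ in (4), and using convexity for (c), we obtain:

* (a) $|j_e|\le V(|\eta_e|+1)+Y_e$;
* (b) $j_e\eta_e\ge\delta|\eta_e|-Y_e$;
* (c) $j_e-j_{e'}\ge-Y_e-Y_{e'}$ whenever $\eta_e\ge\eta_{e'}+1$.

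**Step 2: comparison with a translate.** For a function $u$ on $\mathbb V$, let $\chi_u^t(xy)=1\{u_x<t\le u_y\}$. Let primes denote translation by $\theta\in\mathbb Z^2$, and take $u=\phi-\phi'$, which is integer-valued.

By planarity, $j_e=h(\text{left face of }e)-h(\text{right face of }e)$ for a function $h$ on the faces, unique up to a constant. The function $v=h-h'$ does not depend on that constant, so it is jointly stationary with the triple.

Truncate $v$ to $[-M,M]$, and let $J_M$ be the corresponding difference between left and right faces. This is a bounded stationary flow. Applying (3) with $F=1\{u\ge t\}$ gives $\langle J_M^+\chi_u^t\rangle=\langle J_M^-\chi_u^t\rangle$. As $M\to\infty$, $J_M^\pm$ increases to $(j-j')^\pm$. By monotone convergence and (c),
$$\langle|j-j'|\,\chi_u^t\rangle=2\langle(j-j')^-\chi_u^t\rangle\le2\langle(Y+Y')\chi_u^t\rangle\le\rho(t), \tag{5}$$
where $\rho(t)\le4\langle Y\rangle$ is the supremum of the third expression over $\theta$.

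If $\chi_u^t(xy)=1$, then one of $\phi_x,\phi_y,\phi'_x,\phi'_y$ has absolute value at least $|t|/2$. The probability of this tends to zero as $|t|\to\infty$, uniformly in $\theta$. Since $Y$ is integrable, $\rho(t)\to0$.

**Step 3: removing the translate.** Fix $e=xy$. Since $V$ is finite, there are $a\ge b$ and $L$ such that the event $\mathcal H=\{\phi_x=a,\ \phi_y=b,\ |j_e|\le L\}$ has positive probability. When $\mathcal H$ occurs for the translated triple,
$$\chi_\phi^t(e)\le\chi_u^{t-a}(e)\qquad\text{and}\qquad(|j_e|-L)^+\le|j_e-j'_e|.$$
Insert these bounds in (5) and average over $\theta$ in a growing box. The ergodic theorem and Fatou's lemma give
$$\mathbf P(\mathcal H)\,\mathbf E\big[(|j_e|-L)^+\chi_\phi^t(e)\big]\le\rho(t-a).$$
Hence $\langle|j|\chi_\phi^t\rangle$ is finite for every $t$ and tends to zero as $t\to\infty$.

**Step 4: conservation of flux.** For $s<t$, apply (3) with $J=j$ and $F=1\{s\le\phi<t\}$. The integrability condition holds by (a) when both endpoints have heights in $[s,t)$, and by Step 3 when exactly one does. We obtain $\langle j\chi_\phi^s\rangle=\langle j\chi_\phi^t\rangle$. Letting $t\to\infty$ shows that $\langle j\chi_\phi^s\rangle=0$ for every $s$.

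Finally, let $\ell_M=\frac12\sum_s\chi_\phi^s$, summed over $s\in\frac12\mathbb Z\cap[-M,M]$. Then $\langle j\ell_M\rangle=0$ and $0\le\ell_M\uparrow\eta^+$. Multiplying (b) by $\ell_M/\eta\le1$ on the edges where $\ell_M>0$ shows that $j\ell_M\ge\delta\ell_M-Y$ on every edge. Therefore
$$\delta\langle\eta^+\rangle\le\langle Y\rangle<\infty.$$
The increments are integrable, so $\mu$ is tame. ∎

**Remark.** The only comparison between two different edges is (c), and it is applied to translates of one edge. So, as in [1], the proof also works when the potential depends periodically on the edge.
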